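\documentclass[aps,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Control of Hamiltonian Chaos by a Static Change of the Potential in an Arbitrarily Thin Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Zion and Horwitz observed numerically, in two planar models, that changing the potential where a geometric stability matrix has negative eigenvalues makes chaotic motion almost regular. We prove a control theorem for every smooth confining potential with two or more degrees of freedom. Given any open region of configuration space, there is a smooth static change of the potential inside it, on a set of arbitrarily small volume, that places all but an arbitrarily small measure of the orbits visiting the region on KAM tori. One change serves all energies in a compact interval. The result is sharp: a region can remove chaos, up to arbitrarily small measure, if and only if almost every chaotic orbit enters it. In particular, one arbitrarily small ball suffices for an entire ergodic chaotic sea. Both models of Ben Zion and Horwitz can be controlled without touching their regions of negative eigenvalues. The control is small in extent but not in amplitude.
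\end{abstract}

\maketitle

\section{Introduction}

The control of chaos began with the method of Ott, Grebogi and Yorke~\cite{ogy}, in which feedback holds a trajectory near an unstable periodic orbit. Lai, Ding and Grebogi~\cite{ldg} adapted it to conservative systems. A different aim is to change the Hamiltonian once, so that most orbits become regular with no tracking at all.

Ciraolo \emph{et al.}~\cite{ciraolo} and Vittot \emph{et al.}~\cite{vittot} constructed control terms that restore invariant tori in perturbed integrable systems. These terms are small and can be localized in phase space around a chosen torus, at the price of depending on the momenta. Turaev and Rom-Kedar~\cite{trk} showed that softening the walls of a dispersing billiard can create elliptic islands. Such results give barriers or small islands. They do not make most of a general chaotic system regular.

Geometric methods try to locate the source of instability in configuration space. Oloumi and Teychenn\'e~\cite{oloumi} proposed avoiding regions where the potential has negative curvature. Ben Zion and Horwitz~\cite{bh} used instead the stability matrix of Horwitz \emph{et al.}~\cite{hblsl}, which for unit mass is
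\begin{equation}\label{matrix}
{\cal V}=\nabla^2V+\frac{3}{2(E-V)}\,\nabla V\,\nabla V^{T}.
\end{equation}
In two planar models they switched off the anharmonic terms outside a disc, or in a half plane, so as to cover the region where ${\cal V}$ has a negative eigenvalue. The Poincar\'e plots became almost regular at several energies. This evidence is numerical, and the modified potentials are discontinuous. It does not decide whether local control is possible in general, or where it must act. (For a related curvature criterion, Saa~\cite{saa} showed that it is neither necessary nor sufficient for chaos.)

In this work we settle both questions. We need no proximity to an integrable system and no symmetry of the potential. We build a thin layer that sends almost every arriving orbit back along nearly the same path. The layer also undoes the stretching suffered along that path and replaces it by an integrable twist.

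Our main outside tool, besides KAM theory, is the approximation of symplectic maps by shears, due to Turaev~\cite{turaev} and Berger and Turaev~\cite{bt}. Kazandjian, Pozzoli and Sigalotti~\cite{kps} applied it to time-dependent control of mechanical systems. Related realization theorems were obtained by Glutsyuk~\cite{glutsyuk} for pairs of nearby mirrors and by Clarke~\cite{clarke} for nearly round spheres. Approximate reversal of rays is the idea behind billiard retroreflectors~\cite{bkmp}. To produce tori we need more than reversal: the reflection must be prescribed with its derivatives, and differently at different energies.

The next section states and proves the theorem. The following one determines which regions can control chaos and treats the two models of Ref.~\cite{bh}.

\section{Theory}

Consider
\begin{equation}\label{H}
H=\tfrac12|p|^2+V(x),\qquad x\in\R^n,\quad n\ge2,
\end{equation}
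where $V$ is smooth and tends to $+\infty$ at infinity. The shell $M_E=\{H=E\}$ carries the finite invariant Liouville measure
\begin{equation}\label{mu}
d\mu_E=[2(E-V)]^{(n-2)/2}\,dx\,d\hat p,\qquad V(x)<E,
\end{equation}
where $\hat p=p/|p|$. We call a state \emph{regular} if it lies on a KAM torus, that is, a smooth invariant $n$-torus on which the flow is smoothly conjugate to a Diophantine linear flow. Such a torus is Lagrangian, so all its Lyapunov exponents vanish. For an open set $\Omega\subset\R^n$, let ${\cal S}_E\subset M_E$ be the set of states whose uncontrolled orbit enters $\Omega$ at some positive or negative time.

\medskip\noindent\textbf{Theorem.} \emph{Let $J$ be a compact interval, let $\varepsilon>0$, and let $f$ be a continuous function with $f(E)<\mu_E({\cal S}_E)$ on $J$. There are a compact set $\Lambda\subset\Omega$ of volume less than $\varepsilon$ and a smooth function $W$ supported in $\Lambda$ with the following property. For every $E\in J$, the states of ${\cal S}_E$ that have position outside $\Lambda$ and are regular for $V+W$ include a set of measure greater than $f(E)$.}
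\medskip

Outside $\Lambda$ the two systems have the same shell and the same measure. For a single energy one may take $f=\mu_E({\cal S}_E)-\varepsilon$.

Put $m=n-1$ and write $x=(q,z)$, $p=(u,v)$ with $q,u\in\R^m$. Let $\zeta=(q,u)$ and $R(q,u)=(q,-u)$. For an open cube $Q\subset\R^m$ write $T^*Q=Q\times\R^m$. A \emph{polydisc} is a set $\{I_1,\dots,I_m\le a\}$, where $I_j=(q_j^2+u_j^2)/2$. Let $G_t$ be the flow of $\frac12\sum I_j^2$. It preserves polydiscs, and $RG_tR=G_{-t}$.

We quote two results.

\medskip\noindent\emph{Shear theorem}~\cite{turaev,bt}. A compactly supported Hamiltonian diffeomorphism of $\R^{2m}$ can be approximated, on any compact set and with any finite number of derivatives, by finite compositions of the maps
\begin{equation}\label{shears}
K_w(q,u)=(q,u-\nabla w(q)),\qquad (q,u)\mapsto(q+\nabla w(u),u),
\end{equation}
with smooth functions $w$.

\medskip\noindent\emph{KAM theorem}~\cite{poschel,shang}. For a polydisc $P'$ and $\delta>0$ there are $k$ and $\varepsilon_0>0$ such that the following holds. If a $C^\infty$ symplectic map $P'\to\R^{2m}$ is $\varepsilon_0$-close to $G_1$ in $C^k$, then all of $P'$ except volume $\delta$ is filled by a compact union of smooth invariant $m$-tori, on each of which the map is smoothly conjugate to a Diophantine translation.
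\medskip

This is the usual statement for maps, applied away from the sets $I_j=0$. There $G_1$ is a nondegenerate twist, and the perturbed map is exact because $P'$ is simply connected.

We first construct the optical elements. Fix an open cube $Q$. A \emph{layer} of thickness $\ell$ is a smooth potential $U$ on $\R^m\times[0,\ell]$ that is constant near each face. A \emph{ray} $(\zeta,E)$ enters at $z=0$ with $v=[2(E-U)-|u|^2]^{1/2}>0$. It is \emph{transmitted} if it reaches $z=\ell$ with $v>0$ and $q\in Q$ throughout. Along such a ray,
\begin{equation}\label{ray}
\frac{dq}{dz}=\frac uv,\qquad \frac{du}{dz}=-\frac{\nabla_qU}{v}.
\end{equation}
The transmission map sends the initial value of $\zeta$ to the final one. Below, ``close'' always means uniformly close on a given compact set of rays, together with any prescribed number of derivatives in $\zeta$.

\medskip\noindent\textbf{Lemma 1 (thin steps).} \emph{Let $U=B(q,z/\eta,\eta)$ for $0\le z\le\eta$, with $B$ smooth up to $\eta=0$. Consider a compact set of rays. Suppose that, for each of them, the one-dimensional motion in the potential $B(q,s,0)$ with energy $E-|u|^2/2$, started inward at $s=0$, next reaches $s=0$ or $s=1$ in finite time with nonzero speed. For small $\eta$ the ray leaves through the corresponding face, and the map from initial to final $\zeta$ is close to the identity.}

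\medskip\noindent\emph{Proof.} With $s=z/\eta$ and time $t/\eta$, the equations of motion are $q'=\eta u$, $u'=-\eta\nabla_qB$, $s'=v$, $v'=-\partial_sB$. They are smooth in $\eta$, they freeze $\zeta$ at $\eta=0$, and the exit is transversal. $\square$
\medskip

We can therefore stack layers, joining their constant values by thin monotone steps. Thicknesses add and transmission maps compose, up to arbitrarily small errors.

\medskip\noindent\textbf{Lemma 2 (realization).} \emph{Let $\Psi$ be a Hamiltonian diffeomorphism generated with compact support in $T^*Q$. For any compact set of rays over $Q$, there are arbitrarily thin layers that transmit them with a map arbitrarily close to $\Psi$.}

\medskip\noindent\emph{Proof.} Center $Q$ at the origin. Call a map \emph{realizable} if the conclusion holds for it on every compact set of rays whose initial and final positions under the map lie in $Q$.

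(a) \emph{The kicks $K_w$ are realizable.} Take
\[
U=-\lambda^2/2+\lambda\,w(q)\beta(z),
\]
where $\beta$ is supported in $(0,\ell)$ and has integral $1$. The right sides of \eqref{ray} are smooth in $1/\lambda$. At $1/\lambda=0$ they equal $0$ and $-\beta\nabla w$. The thickness $\ell$ is arbitrary.

(b) \emph{The dilations $D_a(q,u)=(aq,u/a)$, $a>0$, are realizable.} The uniform layer $U=-\kappa^2/2$ acts by
\begin{equation}\label{slab}
F_{\kappa,\ell}(q,u)=\Bigl(q+\frac{\ell u}{\sqrt{\kappa^2+2E-|u|^2}},\;u\Bigr).
\end{equation}
Fix any $\ell>0$ and $a\ne1$. Put $c=(a-1)/\ell$ and $N(q)=cq/\sqrt{1+c^2|q|^2}$, which is a gradient. The map $\Gamma(\xi)=\xi/\sqrt{1-|\xi|^2}$ satisfies $\Gamma(N(q))=cq$, so that $D\Gamma(N(q))=c\,DN(q)^{-1}$.

Apply the kick that adds $\kappa N(q)$ to $u$, and then \eqref{slab}. The new position is
\[
q'=aq+\frac{a-1}{\kappa}\,DN(q)^{-1}u+O(\kappa^{-2}).
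\]
A second kick, which subtracts $\kappa N(q'/a)$, gives the momentum
\[
u'=u+\kappa N(q)-\kappa N(q'/a)=u-\frac{a-1}{a}\,u+O(\kappa^{-1})=\frac ua+O(\kappa^{-1}).
\]
These expressions are smooth in $1/\kappa$, so the estimates hold with all derivatives. The straight path from $q$ to $q'$ stays in $Q$ by convexity. Choose $\kappa$ large first, and then realize the two kicks by (a).

(c) \emph{The drifts $T_t(q,u)=(q+tu,u)$, $t>0$, are realizable.} With $\kappa=a^{-3/2}$ and $\ell=ta^{1/2}$,
\[
D_a^{-1}F_{\kappa,\ell}D_a(q,u)=\Bigl(q+\frac{tu}{\sqrt{1+2Ea^3-a|u|^2}},\;u\Bigr).
\]
As $a\to0$ this tends to $T_t$, while $\ell\to0$. The middle part of the path stays near $q=0$.

(d) \emph{Every finite composition of kicks and drifts is realizable.} Conjugation by $D_a$ takes kicks to kicks and drifts to drifts. Begin with $D_a$, apply the conjugated factors, and end with $D_a^{-1}$. For small $a$ all intermediate positions lie in $Q$.

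Finally, let $K$ be the kick with $w=|q|^2/2$. Then $\Theta=KT_1K$ is the map $(q,u)\mapsto(u,-q)$, and $\Theta^3K_w\Theta$ is the second shear in \eqref{shears}. The shear theorem and (d) complete the proof. $\square$
\medskip

The next fact is a form of the standard principle of extension after restriction~\cite{ms}.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $\{\theta_j\}$ and $\{\theta'_j\}$ be two finite families of symplectic embeddings of a polydisc into $T^*Q'$, where $Q'$ is an open cube. Suppose the images within each family are disjoint. Then $\Psi\theta_j=\theta'_j$ for all $j$, for some Hamiltonian diffeomorphism $\Psi$ generated with compact support in $T^*Q'$.}

\medskip\noindent\emph{Proof.} A cotangent lift identifies $T^*Q'$ with $\R^{2m}$. For $0<t\le1$ the embeddings $\theta_j(tX)/t$ are symplectic and have disjoint images. As $t\to0$ their centers $\theta_j(0)/t$ move arbitrarily far apart. Their shapes $[\theta_j(tX)-\theta_j(0)]/t$ stay bounded and tend to linear symplectic maps.

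Once the centers are far enough apart, freeze them. Deform the shapes to these linear maps, and then to the identity through the connected symplectic group. Do the same for the $\theta'_j$. The two resulting families of translated polydiscs can be joined by moving the centers while keeping them far apart.

We obtain a path of embeddings with disjoint images. Its velocity field is Hamiltonian on each image, since a polydisc is simply connected. Extend the Hamiltonians with a cutoff. $\square$
\medskip

We now build a reflector that treats many beams independently. Beams of different energies are allowed to overlap. Let $P$ be a polydisc contained in the open ball of radius $\rho$, and let $Q'$ be an open cube with closure in $Q$.

\medskip\noindent\textbf{Lemma 4 (selective reflector).} \emph{For all small $r>0$ the following holds. Let $\varphi_i:P\to T^*Q'$ be finitely many embeddings, each multiplying the symplectic form by $\pm r^2$, and let $J_i$ be compact intervals. Assume that}
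\begin{equation}\label{sep}
\varphi_i(P)\cap\varphi_j(P)=\emptyset\quad\text{whenever } i\ne j \text{ and }\operatorname{dist}(J_i,J_j)\le\Delta:=2\rho^2r^2 .
\end{equation}
\emph{Then there are arbitrarily thin layers such that, for each $i$, every ray $(R\zeta,E)$ with $\zeta\in\varphi_i(P)$ and $E\in J_i$ stays over $Q$ and returns through $z=0$. Its exit coordinates, as a function of $\zeta$, are arbitrarily close to $\tau_i=\varphi_iR\varphi_i^{-1}$.}

\medskip\noindent\emph{Proof.} Replacing $\varphi_i$ by $\varphi_iR$ changes neither its image nor $\tau_i$. We may thus assume that $R\varphi_i$ multiplies the form by $+r^2$. Call $R\varphi_i(P)\times J_i$ beam $i$. Order the beams so that $e_i=\max J_i$ is nondecreasing. We construct a stage $i$ that reflects beam $i$ and transmits all later beams unchanged.

Let ${\cal N}_i$ be the set of $j\ge i$ with $\min J_j\le e_i+\Delta$. All the corresponding intervals meet $[e_i,e_i+\Delta]$. By \eqref{sep}, the sets $R\varphi_j(P)$ with $j\in{\cal N}_i$ are pairwise disjoint.

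Fix $q_*\in Q'$ and $q_0\in Q\setminus\overline{Q'}$. We require $r$ to be so small that the closed balls of radius $\rho r$ about these points lie in $Q'$ and in $Q\setminus\overline{Q'}$, respectively. Lemma 3 gives a map $\Psi'$, supported in $T^*Q'$, with $\Psi'R\varphi_i(X)=(q_*,0)+rX$, which sends the other beams of ${\cal N}_i$ into $\{|u|>\rho r\}$. A cutoff of the Hamiltonian $(q_0-q_*)\cdot u$ gives a map $\Psi''$, supported in
\[
Z=Q\times\{|u|<\rho r\},
\]
which translates $(q_*,0)+rP$ to $(q_0,0)+rP$. The map $\Psi_i=\Psi''\Psi'$ has three properties:
\begin{itemize}
\item[(i)] $\Psi_iR\varphi_i(X)=(q_0,0)+rX$;
\item[(ii)] it keeps the other beams of ${\cal N}_i$ over $Q'$;
\item[(iii)] it maps $T^*Q'$ into $T^*Q'\cup Z$.
\end{itemize}

Next consider the barrier
\[
U=-\kappa^2/2+\beta(z/\eta)\,[\,b(q)+\kappa^2/2\,].
\]
Here $\beta$ vanishes near $0$ and $1$, rises to $1$ and falls back, and $\beta'\neq0$ wherever $0<\beta<1$. Take $\kappa$ so large that $E-|u|^2/2>-\kappa^2/2$ on the images of all beams under $\Psi_i$. Choose $b$ between $-\kappa^2/2$ and $b^*=e_i+\rho^2r^2$, equal to $-\kappa^2/2$ on $Q'$ and to $b^*$ for $|q-q_0|\le\rho r$. By Lemma 1, for small $\eta$ the barrier reflects rays with $E-|u|^2/2<b(q)$ and transmits rays with $E-|u|^2/2>b(q)$. In both cases $\zeta$ is almost unchanged.

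Stage $i$ consists of a layer realizing $\Psi_i$, this barrier, and a layer realizing $\Psi_i^{-1}$. By (i), beam $i$ is reflected, since $E\le e_i<b^*$. A ray of a later beam passes if it meets the barrier over $Q'$. Otherwise, by (ii) and (iii), it lies in $Z$ and its index is not in ${\cal N}_i$. Then
\[
E-|u|^2/2>e_i+\Delta-\rho^2r^2/2>b^*,
\]
and it passes as well.

Stack the stages in order. All the inequalities used are strict on compact sets. They therefore persist on neighborhoods of the beams when the errors are small enough. Beam $i$ reaches its own barrier by a map close to $\Psi_i$. Its image $(q_0,0)+rP$ is invariant under $R$, so the return path is the time reversal of a forward path in a small neighborhood of the same beam. The return passage thus has a map close to $R\Psi_i^{-1}R$. The exit coordinates are close to $R\Psi_i^{-1}R\Psi_iR\zeta$, which equals $\tau_i(\zeta)$ by (i). $\square$

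\medskip\noindent\textbf{Proof of the theorem.} We use twice the following consequence of compactness. If lower semicontinuous functions on $J$ increase pointwise to a limit greater than $f$, then one of them exceeds $f$ everywhere by a positive margin.

\smallskip\emph{Step 1: a surface of section.} Enumerate the boxes $Q\times(a,b)$ with rational data and closure in $\Omega$. In the $j$th box choose a \emph{plate} $\overline{Q_j}\times\{c_j\}$, taking all heights $c_j$ distinct. An orbit that has $v\neq0$ at a point of $\Omega$ crosses the interior of some plate transversally. Let ${\cal S}^N_E$ be the set of states whose orbits cross one of the first $N$ plates in this way. Since $\{v=0\}$ is null, these sets increase to ${\cal S}_E$ up to a null set.

Fix $N$. Let $\Sigma$ be the disjoint union of copies of $T^*Q_j$, one for each of the $2N$ faces of the plates. A pair $(\zeta,E)$ with $\zeta\in\Sigma$ and $|u|^2<2(E-V)$ denotes the state that leaves the given face with these coordinates. Let $O\subset\Sigma\times\R$ be the open set of such states whose next contact with the plates exists, is transversal, and occurs at an interior point. Let $t_E(\zeta)$ be the flight time, and let $\sigma_E(\zeta)$ be the arrival state with its momentum reversed.

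Both functions are smooth on $O$. By reversibility $\sigma_E$ is an involution of the slice $O_E$, it reverses the sign of $du\wedge dq$, and $t_E\circ\sigma_E=t_E$. We write $\sigma(\zeta,E)=(\sigma_E\zeta,E)$.

The states of $M_E$ that are tangent to a plate, or lie over its edge, form a set of dimension at most $2n-3$. Their orbits are therefore a null set. By Poincar\'e recurrence, almost every state of ${\cal S}^N_E$ lies on exactly one flight. In flow coordinates $dx\,dp=d\zeta\,dt\,dE$, so we obtain Kac's formula
\begin{equation}\label{kac}
\mu_E({\cal S}^N_E)=\int_{O_E}t_E\,d\zeta .
\end{equation}
The right side is lower semicontinuous in $E$ by Fatou's lemma. We fix $N$ so that it exceeds $f$ on $J$.

\smallskip\emph{Step 2: choosing one end of each flight.} Enumerate the open dyadic cubes $C_1,C_2,\dots$ in $\Sigma$. Say that $C_i$ \emph{ignores} a pair of points if both lie in $C_i$ or both lie outside $\overline{C_i}$. Let $A$ consist of those $(\zeta,E)\in O$ for which there is a $j$ such that $\zeta\in C_j$, $\sigma_E\zeta\notin\overline{C_j}$, and all earlier cubes ignore the pair $\zeta,\sigma_E\zeta$. Then $A$ is open and $A\cap\sigma A=\emptyset$.

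The fixed points of the antisymplectic involution $\sigma_E$ form an isotropic submanifold, which is null. The boundaries of the cubes and their images under $\sigma_E$ are also null. Hence $A_E\cup\sigma_EA_E$ has full measure in $O_E$ for every $E$, and \eqref{kac} equals $2\int_{A_E}t_E\,d\zeta$. Exhausting $A$ by relatively compact open sets, we find a compact $Y\subset A$ and $\gamma>0$ with
\begin{equation}\label{margin}
2\int_{Y_E}t_E\,d\zeta>f(E)+3\gamma\qquad(E\in J).
\end{equation}
Fix a compact neighborhood $Y'\subset A$ of $Y$. Let $T$ bound the flight times on $Y'$, and let $C_0$ bound the volumes of its slices. Choose $0<\delta<1$ with $2TC_0\delta<\gamma$.

\smallskip\emph{Step 3: the beams.} A closed disc of area less than $1$ embeds in the open unit square by an area-preserving map~\cite{schlenk}. Taking products, we get a polydisc $P$ of volume greater than $1-\delta/3$ and a symplectic embedding $e:P\to(0,1)^{2m}$. Choose a smaller polydisc $P'\subset\operatorname{int}P$ of volume greater than $1-2\delta/3$. Take $k$ and $\varepsilon_0$ from the KAM theorem for $P'$ and $\delta/3$.

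For small $r$ put $L=r^{3/2}$ and $M=\lceil r^{-1/4}\rceil$. On each face consider the cubes $r(\nu+[0,1]^{2m})$, $\nu\in\mathbb Z^{2m}$. For the cube $\nu$, remove from the energy axis the open gaps
\[
\bigl(L(j+\nu_1/M),\;L(j+(\nu_1+1)/M)\bigr),\qquad j\in\mathbb Z .
\]
What remains is a union of closed intervals shorter than $L$. They are separated by $L/M$, which exceeds $\Delta=2\rho^2r^2$ for small $r$. A \emph{cell} is the product of a cube with one of its own intervals, provided this product meets $Y$. There are finitely many cells, and for small $r$ they all lie in $Y'$.

A given energy falls in a gap for at most one residue class of $\nu_1$ modulo $M$. Since $Y$ is bounded, the cells therefore cover each slice $Y_E$ up to volume $O(1/M+r)=O(r^{1/4})$, uniformly in $E$.

For each cell choose an energy $E_*$ in its interval. Attach that interval to the two embeddings
\begin{equation}\label{beams}
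\varphi_+(X)=r(\nu+e(X)),\qquad \varphi_-=\sigma_{E_*}\,\varphi_+\,G_{-1/2}.
\end{equation}
We check \eqref{sep}. Suppose two of these beams have intervals within distance $\Delta$, so that $|E_*-E_*'|\le3L$. We use the estimate
\begin{equation}\label{chrom}
\sigma_{E'}\sigma_E=\mathrm{id}+O(|E-E'|)\quad\text{in }C^k,
\end{equation}
which holds uniformly near $Y'$ for small $|E-E'|$.

Two distinct beams of type $+$ must then belong to different cubes. They are at least $c_0r$ apart, where $c_0>0$ depends only on $e$. If two distinct beams of type $-$ met, \eqref{chrom} would put the corresponding $+$ beams within $O(L)\ll r$ of each other, which is impossible. Beams of opposite types cannot meet for small $r$, because $Y'$ and $\sigma Y'$ are disjoint compact sets.

\smallskip\emph{Step 4: the ideal return map.} Let $\tau_\pm=\varphi_\pm R\varphi_\pm^{-1}$. With ideal reflectors, a state leaving in the $+$ beam flies to the $-$ beam, is reflected, flies back, and is reflected again. In the coordinate $X$ the return map is
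\begin{equation}\label{return}
{\cal F}_E=\varphi_+^{-1}\,\tau_+\sigma_E\,\tau_-\sigma_E\,\varphi_+
=R\,(\varphi_+^{-1}\sigma_E\varphi_-)\,R\,(\varphi_-^{-1}\sigma_E\varphi_+).
\end{equation}
At $E=E_*$ the flight cancels exactly:
\[
{\cal F}_{E_*}=R\,G_{-1/2}\,R\,G_{1/2}=G_1 .
\]
For any other $E$ in the interval of the cell, the two brackets in \eqref{return} acquire the factors $\varphi_+^{-1}\sigma_E\sigma_{E_*}\varphi_+$ and $\varphi_+^{-1}\sigma_{E_*}\sigma_E\varphi_+$. Rescaling by $r$ multiplies the error in \eqref{chrom} by $1/r$, and its $j$th derivative by $r^{j-1}$. Consequently
\[
\|{\cal F}_E-G_1\|_{C^k(P')}=O(L/r)=O(r^{1/2}),
\]
uniformly over all cells, and the compositions are defined on a neighborhood of $P'$.

The compact set $Y'\cup\sigma Y'$ lies over cubes $Q'_j$ with closures in $Q_j$. Choose intermediate cubes $Q_j''$, strictly between $Q_j'$ and $Q_j$. We now fix $r$ so small that Lemma 4 applies to each pair $Q'_j\subset Q''_j$, that the last error is below $\varepsilon_0/2$, and that $2T$ times the uncovered volume in Step 3 is below $\gamma$.

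\smallskip\emph{Step 5: the potential.} Let $\Lambda$ be the union of the slabs $\overline{Q_j}\times[c_j-h,c_j+h]$. For small $h$ they are disjoint, lie in $\Omega$, and have total volume below $\varepsilon$. The flights starting in $Y'\cup\sigma Y'$ form a compact family. They are transversal at both ends and avoid the plates in between. Hence, for small $h$, the flights between the surfaces $z=c_j\pm h$ meet $\Lambda$ only at their ends. Their maps tend to $\sigma_E$ with all derivatives as $h\to0$, and their durations are $t_E+O(h)$.

On each side of each plate put a layer from Lemma 4, facing outward, of thickness less than $h/3$, designed for all the beams \eqref{beams} on that face. Connect its entrance to $V$ at $z=c_j\pm h$ by a thin step, using a convex combination of $V$ and the constant entrance value. The beams have positive normal kinetic energy on both sides of this step. By Lemma 1 they cross it with a map close to the identity. Join the backs of the two layers by any smooth interpolation.

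Finally, multiply the resulting change of potential by a cutoff in $q$ that equals $1$ on $Q_j''$ and is supported in $Q_j$. This does not affect the beams, and it defines a smooth $W$ supported in $\Lambda$.

There are only finitely many cells. Taking first $h$, and then the errors of the layers and steps, small enough, we make every true return map $\varepsilon_0$-close to $G_1$ in $C^k(P')$, for all energies of its cell. The true maps are Poincar\'e maps of a Hamiltonian flow, so they are exactly symplectic.

By the KAM theorem, invariant tori fill a fraction at least $1-\delta$ of the cube of each cell, at each of its energies. Each torus sweeps out an invariant $n$-torus of the flow. Its rotation vector $\alpha$ is Diophantine, so the smooth return time is cohomologous to a constant. The flow on it is therefore smoothly conjugate to a linear flow with frequency proportional to $(\alpha,1)$.

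\smallskip\emph{Step 6: the measure.} Fix $E\in J$, and let ${\cal K}_E\subset\Sigma$ be the union of these invariant sets over the cells containing the energy $E$. The open flights that start in ${\cal K}_E$ consist of regular states of ${\cal S}_E$ outside $\Lambda$. So do their time reversals, because the reversal of a KAM torus is a KAM torus. The reversed flights start near $\sigma Y'$, which is disjoint from $Y'$. All these flights thus have different starting states and are disjoint. Their total measure is
\[
2\int_{{\cal K}_E}\bigl(t_E+O(h)\bigr)\,d\zeta\;\ge\;2\int_{Y_E}t_E\,d\zeta-2TC_0\delta-\gamma-O(h).
\]
We also require of $h$ that the last term be below $\gamma$. By \eqref{margin} the right side then exceeds $f(E)$. $\square$

\section{Results and discussion}

We first determine exactly how much a given region can achieve. Call a state \emph{chaotic} if it has a positive Lyapunov exponent. For $W\in C_c^\infty(\Omega)$, let $\chi_E(W)$ be the measure of the states of $M_E$ that either lie over the support of $W$ or are chaotic for $V+W$.

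\medskip\noindent\textbf{Corollary 1.} \emph{For every energy $E$ and every open $\Omega$,}
\begin{equation}\label{sharp}
\inf_{W\in C_c^\infty(\Omega)}\chi_E(W)=\mu_E\{\text{chaotic states of }V\text{ whose orbits never enter }\Omega\}.
\end{equation}

\noindent\emph{Proof.} An orbit that avoids $\Omega$ stays at a positive distance from the support of $W$. It and its Lyapunov exponents are the same in both systems. This gives the lower bound. The theorem makes all but an arbitrarily small measure of the remaining states regular, which gives the upper bound. $\square$
\medskip

The same proof gives \eqref{sharp}, with outer measures, when ``chaotic'' is replaced by ``not on a KAM torus.'' Equation \eqref{sharp} also says when the region selected by \eqref{matrix} is an adequate site for control. This happens exactly when almost every chaotic orbit visits it.

\medskip\noindent\textbf{Corollary 2.} \emph{Let ${\cal C}\subset M_E$ be an ergodic invariant set of positive measure. Let $\Omega$ be any ball, however small, containing the position of a point in the support of $\mu_E|_{\cal C}$. For every $\varepsilon>0$, some $W\in C_c^\infty(\Omega)$ makes all of ${\cal C}$ regular except for measure $\varepsilon$.}

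\medskip\noindent\emph{Proof.} The set ${\cal S}_E\cap{\cal C}$ is invariant and has positive measure, so it has full measure in ${\cal C}$. Apply the theorem. $\square$
\medskip

Ergodicity is not a serious restriction here. On a shell without equilibria, consider the states whose Lyapunov exponents are all nonzero apart from the two trivial ones. For $n=2$ these are all the chaotic states, up to a null set. By Pesin's theorem~\cite{pesin} they form, up to a null set, countably many ergodic components of positive measure. Given $\varepsilon$, there are therefore finitely many points such that balls of \emph{arbitrarily small} radius about them suffice to regularize all but measure $\varepsilon$ of these states.

For a whole range of energies there is an explicit choice of region.

\medskip\noindent\textbf{Corollary 3.} \emph{Let $V$ be real analytic, let $J$ be a compact interval above $\min V$, and let $\Omega$ be any open neighborhood of the set $\{\partial V/\partial x_1=0\}$. For every $\varepsilon>0$ there is one $W\in C_c^\infty(\Omega)$ such that, for every $E\in J$, a fraction greater than $1-\varepsilon$ of $M_E$ lies outside the support of $W$ and is regular. For $n=2$ one can also arrange that KAM tori fill a fraction greater than $1-\varepsilon$ of the entire controlled shell.}

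\medskip\noindent\emph{Proof.} On a bounded orbit that avoids $\Omega$, the force $\dot p_1=-\partial V/\partial x_1$ would have a fixed sign and stay away from zero. This is impossible, so ${\cal S}_E=M_E$. The level sets of $V$ are null, so $\mu_E(M_E)$ is continuous by \eqref{mu}, and it is positive on $J$. Apply the theorem with $f=(1-\varepsilon)\mu_E(M_E)$.

For $n=2$, Eq.~\eqref{mu} shows that the part of the controlled shell over $\Lambda$ has measure at most $2\pi|\Lambda|$, whatever the depth of $W$. Decreasing $\varepsilon$ gives the last claim. $\square$
\medskip

We now turn to the models of Ref.~\cite{bh}, writing $(x,y)$ for the position. The first is the pair of coupled oscillators
\begin{equation}\label{osc}
V=\tfrac12(x^2+y^2)+6x^2y^2 .
\end{equation}
Here $V_x=x(1+12y^2)$, so Corollary 3 applies to the strip $|x|<d$ for any $d>0$. Moreover $V_{xx}>0$ and
\[
\det\nabla^2V=1+12x^2+12y^2(1-36x^2),
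\]
which is positive for $|x|\le1/6$. The second term of \eqref{matrix} is positive semidefinite in the allowed region. Thus, for $d\le1/6$, the matrix ${\cal V}$ is positive definite throughout the allowed part of the strip at every energy.

The second model is the generalized Toda potential
\begin{equation}\label{toda}
V=\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3+\tfrac32x^4+\tfrac12y^4 .
\end{equation}
The equation $V_y=0$ defines the curve $x^2=-y(1-y+2y^2)$, on which $0\le-y\le x^2$. Along this curve
\[
V_{xx}=1+2y+18x^2\ge1+16x^2,\qquad V_{yy}=1-2y+6y^2\ge1,\qquad V_{xy}=2x .
\]
Hence $\det\nabla^2V\ge1+12x^2$, and ${\cal V}$ is positive definite in the allowed part of a neighborhood of the curve. Corollary 3, with the coordinates exchanged, applies to this neighborhood.

In each model, then, a single smooth modification of arbitrarily small area fills a fraction $1-\varepsilon$ of the shell with KAM tori at every energy in a prescribed compact range of positive energies. The range may contain all the values used in Ref.~\cite{bh}. The original potential is kept at every point where its stability matrix has a negative eigenvalue. Those regions therefore need not be modified to achieve control. We make no claim about the sign of ${\cal V}$ for the new potential inside the layer, or about the particular discontinuous potentials of Ref.~\cite{bh}.

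\section{Conclusion}

Hamiltonian chaos in a confining potential can be removed, up to arbitrarily small measure, by a smooth static change on a set of arbitrarily small volume. The only condition on the site of the control is that almost every chaotic orbit pass through it. Outside the layer, each stabilized orbit follows segments of the original dynamics.

The construction has limits. The layer has deep wells and fine structure, and we give no bound on its amplitude. For $n\ge3$ these wells may carry a large Liouville measure of their own, which is why the theorem counts states outside the layer. A remainder of small measure is left uncontrolled. It remains open whether the same conclusion can be reached with a modification that is also uniformly small.

\begin{thebibliography}{99}
\bibitem{ogy} E. Ott, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett. \textbf{64}, 1196 (1990).
\bibitem{ldg} Y.-C. Lai, M. Ding, and C. Grebogi, Phys. Rev. E \textbf{47}, 86 (1993).
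\bibitem{ciraolo} G. Ciraolo, C. Chandre, R. Lima, M. Vittot, and M. Pettini, \emph{Control of chaos in Hamiltonian systems}, arXiv:nlin/0311009.
\bibitem{vittot} M. Vittot, C. Chandre, G. Ciraolo, and R. Lima, Nonlinearity \textbf{18}, 423 (2005).
\bibitem{trk} D. Turaev and V. Rom-Kedar, Nonlinearity \textbf{11}, 575 (1998).
\bibitem{oloumi} A. Oloumi and D. Teychenn\'e, Phys. Rev. E \textbf{60}, R6279 (1999).
\bibitem{bh} Y. Ben Zion and L. Horwitz, \emph{Controlling effect of geometrically defined local structural changes on chaotic Hamiltonian systems}, arXiv:1002.0142.
\bibitem{hblsl} L. Horwitz, Y. Ben Zion, M. Lewkowicz, M. Schiffer, and J. Levitan, Phys. Rev. Lett. \textbf{98}, 234301 (2007).
\bibitem{saa} A. Saa, \emph{On the viability of local criteria for chaos}, arXiv:gr-qc/0407020.
\bibitem{turaev} D. Turaev, Nonlinearity \textbf{16}, 123 (2003).
\bibitem{bt} P. Berger and D. Turaev, \emph{Generators of groups of Hamiltonian maps}, arXiv:2210.14710, Corollary 1.2.
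\bibitem{kps} B. Kazandjian, E. Pozzoli, and M. Sigalotti, \emph{Orbits and attainable Hamiltonian diffeomorphisms of mechanical Liouville equations}, arXiv:2509.24960.
\bibitem{glutsyuk} A. Glutsyuk, \emph{Density of thin film billiard reflection pseudogroup in Hamiltonian symplectomorphism pseudogroup}, arXiv:2005.02657.
\bibitem{clarke} A. Clarke, \emph{On the richness of dynamics of geodesic flows on nearly round spheres}, arXiv:2612.33427.
\bibitem{bkmp} P. Bachurin, K. Khanin, J. Marklof, and A. Plakhov, \emph{Perfect retroreflectors and billiard dynamics}, arXiv:0911.1984.
\bibitem{poschel} J. P\"oschel, Comm. Pure Appl. Math. \textbf{35}, 653 (1982).
\bibitem{shang} Z. Shang, \emph{A note on the KAM theorem for symplectic mappings}, J. Dynam. Differential Equations \textbf{12}, 357 (2000).
\bibitem{ms} D. McDuff and D. Salamon, \emph{Introduction to Symplectic Topology}, 3rd ed. (Oxford University Press, 2017).
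\bibitem{schlenk} F. Schlenk, \emph{Embedding Problems in Symplectic Geometry} (de Gruyter, 2005).
\bibitem{pesin} Ya. B. Pesin, Russian Math. Surveys \textbf{32}(4), 55 (1977).
\end{thebibliography}

\end{document}
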